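\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,array,cite}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A complete refinement of Euler's partition theorem\\[1mm] and the lecture hall theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent{\bf Abstract.} Wang and Zhang recently showed that one bijection from partitions into odd parts to partitions into distinct parts matches five pairs of statistics, among them the largest part and the lecture hall length. They conjectured a rule for the multiplicity of the largest part. We prove their conjecture and also determine the multiplicities of all the other parts. These are the second differences of the lecture hall defects, explicit statistics that measure how far a partition is from satisfying the lecture hall inequalities. We obtain a formula of the same kind for every modulus, jointly with the block index, and a formula in the opposite direction. The key step is to show that the bijection obeys the ultradiscrete Toda equation.

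\section{Introduction}

By a partition we mean a finite sequence $\lambda=(\lambda_1,\ldots,\lambda_l)$ of integers with $\lambda_1\geq\cdots\geq\lambda_l>0$. Its size $|\lambda|$ is the sum of its parts, its length $\ell(\lambda)$ is $l$, and its conjugate is written $\lambda'$. Exponents indicate repeated parts, and $\lambda_i=0$ for $i>l$. Let $\mathcal{O}$ be the set of odd partitions (all parts odd), and let $\mathcal{D}$ be the set of distinct partitions (no part repeated). Our starting point is Euler's theorem.

\begin{theorem}
For every $n$, the sets $\mathcal{O}$ and $\mathcal{D}$ contain equally many partitions of size $n$.
\end{theorem}

We call $\pi$ a lecture hall partition of length $N$ if $\ell(\pi)\leq N$ and
\[\frac{\pi_1}{N}\geq\frac{\pi_2}{N-1}\geq\cdots\geq\frac{\pi_N}{1}.\]
Bousquet-M\'elou and Eriksson \cite{BE} discovered that these inequalities give a finite form of Euler's theorem.

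\begin{theorem}\label{thmLH}
The generating function of the lecture hall partitions of length $N$, counted by size, is $\prod_{i=1}^N(1-q^{2i-1})^{-1}$.
\end{theorem}

Wang and Zhang \cite{WZ} combined Theorem \ref{thmLH} with the refinements that come from the bijections of Sylvester and Glaisher, and with the block odd index of Li, Wang and Xu. See \cite[Section 1]{WZ} for these earlier results. We recall the statistics involved, giving the block index for an arbitrary modulus $k\geq2$.

Let $\mathcal{R}_k$ be the set of partitions with no part divisible by $k$. Let $\mathcal{S}_k$ be the set of partitions in which no part occurs $k$ or more times. If $\lambda\in\mathcal{R}_k$ has largest part $g$, its first block consists of all parts that are at least $g-k$, and has weight $\min\{g,k\}$. The later blocks are formed in the same way from the parts that remain. The $k$-block index $b_k(\lambda)$ is the total weight of the blocks, and $b_o=b_2$ is the block odd index.

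For $\lambda\in\mathcal{O}$ and $e\in\{1,3\}$, let $o_{e,4}(\lambda)$ count the integers congruent to $e$ modulo $4$ that have odd multiplicity in $\lambda$. For $\pi\in\mathcal{D}$, let $n_{o,o}(\pi)$ count the odd numbers among $\pi_1,\pi_3,\ldots$, and let $n_{o,e}(\pi)$ count those among $\pi_2,\pi_4,\ldots$. Put $\ell_a(\pi)=\pi_1-\pi_2+\pi_3-\cdots$. The lecture hall length $\ell_h(\pi)$ is the least $N$ for which $\pi$ is a lecture hall partition of length $N$. The main result of \cite{WZ} concerns a size-preserving bijection $\varphi\colon\mathcal{O}\to\mathcal{D}$, which we recall in Section \ref{secmap}.

\begin{theorem}[{\cite[Theorem 1.8]{WZ}}]\label{thmWZ}
If $\lambda\in\mathcal{O}$ is nonempty and $\pi=\varphi(\lambda)$, then
\[\Bigl(\ell(\lambda),\,o_{1,4}(\lambda),\,o_{3,4}(\lambda),\,b_o(\lambda),\,\frac{\lambda_1+1}{2}\Bigr)
=\bigl(\ell_a(\pi),\,n_{o,o}(\pi),\,n_{o,e}(\pi),\,\ell(\pi),\,\ell_h(\pi)\bigr).\]
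\end{theorem}

They proposed a sixth pair. Write $m_i=\pi_i-\pi_{i+1}$ and $N=\ell_h(\pi)$, and let
\begin{equation}\label{eqrpi}
r_\pi=\max\bigl\{\pi_i-(N-i)m_i:\ 1\leq i\leq\ell(\pi),\ \lceil\pi_i/m_i\rceil+i-1=N\bigr\}.
\end{equation}
In their terminology, the first index $j$ attaining this maximum is the lecture hall position, and $r_\pi$ is the least positive residue of $\pi_j$ modulo $m_j$.

\begin{conjecture}[{\cite[Conjecture 8.2]{WZ}}]\label{conj}
The multiplicity of the largest part of $\lambda$ is $r_{\varphi(\lambda)}$.
\end{conjecture}

We shall find the multiplicity of every part. For $N\geq0$ and $1\leq i\leq N+1$, put
\[v_i(N)=(N-i+1)\pi_{i+1}-(N-i)\pi_i=\pi_i-(N-i+1)m_i.\]
For $i<N$, this is the amount by which the $i$-th lecture hall inequality fails after its denominators are cleared. For $i=N$ and $i=N+1$, it is $\pi_{N+1}$. Thus $\pi$ is a lecture hall partition of length $N$ exactly when no $v_i(N)$ is positive. For $t\geq0$, we define the \emph{$t$-th lecture hall defect} of $\pi$ by
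\begin{equation}\label{eqH}
H_t(\pi)=\max\bigl\{v_{i_1}(t)+v_{i_2}(t+2)+\cdots+v_{i_r}(t+2r-2)\bigr\}.
\end{equation}
The maximum is over all $r\geq0$ and all sequences $(i_1,\ldots,i_r)$ of integers with
\begin{equation}\label{eqsel}
1\leq i_j\leq t+2j-1\quad\hbox{and}\quad i_{j+1}\geq i_j+2.
\end{equation}
It exists because $v_i(N)=0$ for $i>\ell(\pi)$. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $\lambda\in\mathcal{O}$ and $\pi=\varphi(\lambda)$, and let $f_i(\lambda)$ be the multiplicity of $2i-1$ in $\lambda$. Then
\[H_t(\pi)=\sum_{i>t}(i-t)f_i(\lambda)\qquad\hbox{for every }t\geq0.\]
Hence $f_i(\lambda)=H_{i-1}(\pi)-2H_i(\pi)+H_{i+1}(\pi)$ for every $i\geq1$, and
\begin{multline*}
\sum_{\lambda\in\mathcal{O}}y_1^{o_{1,4}(\lambda)}y_2^{o_{3,4}(\lambda)}z^{b_o(\lambda)}q^{|\lambda|}\prod_{i\geq1}w_i^{f_i(\lambda)}\\
=\sum_{\pi\in\mathcal{D}}y_1^{n_{o,o}(\pi)}y_2^{n_{o,e}(\pi)}z^{\ell(\pi)}q^{|\pi|}\prod_{i\geq1}w_i^{H_{i-1}(\pi)-2H_i(\pi)+H_{i+1}(\pi)}.
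\end{multline*}
\end{theorem}

The variables $w_i$ record $\lambda$ completely, and it is in this sense that the refinement is complete. Figure \ref{figten} displays the partitions of $10$.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c||c|c|c|}\hline
\lambda&\pi&H_0,H_1,\ldots&\lambda&\pi&H_0,H_1,\ldots\\ \hline
(9,1)&(5,4,1)&6,4,3,2,1,0&(5,1^5)&(7,2,1)&8,2,1,0\\
(7,3)&(4,3,2,1)&6,4,2,1,0&(3^3,1)&(7,3)&7,3,0\\
(7,1^3)&(5,3,2)&7,3,2,1,0&(3^2,1^4)&(8,2)&8,2,0\\
(5^2)&(6,4)&6,4,2,0&(3,1^7)&(9,1)&9,1,0\\
(5,3,1^2)&(6,3,1)&7,3,1,0&(1^{10})&(10)&10,0\\ \hline
\end{array}
\]
\caption{Theorem \ref{thmmain} for the partitions of $10$.}\label{figten}
\end{figure}

We shall see that $\ell_a=H_0-H_1$, that $\ell_h$ is the index of the first vanishing defect, and that $r_\pi$ is the last nonzero defect. So Theorem \ref{thmmain} contains Theorem \ref{thmWZ}, which our proof does not use, and it gives the sixth pair as well.

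\begin{theorem}\label{thmconj}
Conjecture \ref{conj} is true.
\end{theorem}

The joint distribution of the defects is given by a product.

\begin{corollary}\label{corprod}
Put $X_i=q^{2i-1}u_0^iu_1^{i-1}\cdots u_{i-1}$ and $y_{i+2}=y_i$ for $i\geq1$. Then
\[\sum_{\pi\in\mathcal{D}}y_1^{n_{o,o}(\pi)}y_2^{n_{o,e}(\pi)}q^{|\pi|}\prod_{t\geq0}u_t^{H_t(\pi)}=\prod_{i\geq1}\frac{1+y_iX_i}{1-X_i^2}.\]
In particular, for every $N\geq0$,
\[\sum_{\pi\in\mathcal{D}}u^{H_N(\pi)}q^{|\pi|}=\prod_{i=1}^N\frac1{1-q^{2i-1}}\prod_{i>N}\frac1{1-u^{i-N}q^{2i-1}}.\]
\end{corollary}

The last identity is Euler's theorem at $u=1$ and the lecture hall theorem at $u=0$.

We next pass to an arbitrary modulus $k\geq2$. Throughout the paper, $p=k-1$. The $i$-th positive integer not divisible by $k$ is said to have \emph{level} $i$, and $f_i(\lambda)$ denotes its multiplicity in $\lambda\in\mathcal{R}_k$. Let $\mathcal{A}(t,r)$ be the set of $r\times t$ arrays $d=(d_{j,s})$ of nonnegative integers such that
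\[d_{j,s}\leq d_{j,s+1},\qquad d_{j,s}\geq d_{j+1,s},\qquad p\,d_{j,s}<s.\]
If $rt=0$, this set consists of the empty array. For any integer sequence $\alpha=(\alpha_1,\alpha_2,\ldots)$, with differences $m_i=\alpha_i-\alpha_{i+1}$, define
\begin{equation}\label{eqM}
M_{t,r}(\alpha)=\max_{d\in\mathcal{A}(t,r)}\ \sum_{j=1}^r\Bigl(\alpha_{k(j-1)+1}-\sum_{s=1}^tm_{k(j-1)+s-pd_{j,s}}\Bigr).
\end{equation}
For a partition $\pi$, this number does not depend on $r$ once $kr\geq\ell(\pi)$. We set $H^{(k)}_t(\pi)=\max_{r\geq0}M_{t,r}(\pi)$.

\begin{theorem}\label{thmk}
For every $k\geq2$, there is a size-preserving bijection $\varphi_k\colon\mathcal{R}_k\to\mathcal{S}_k$, with $\varphi_2=\varphi$, such that $\pi=\varphi_k(\lambda)$ satisfies $\ell(\pi)=b_k(\lambda)$ and
\[H^{(k)}_t(\pi)=\sum_{i>t}\Bigl\lceil\frac{i-t}{k-1}\Bigr\rceil f_i(\lambda)\qquad\hbox{for every }t\geq0.\]
Consequently, with $h_i=H^{(k)}_{i-1}-H^{(k)}_{i}-H^{(k)}_{i+k-2}+H^{(k)}_{i+k-1}$,
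\[\sum_{\lambda\in\mathcal{R}_k}z^{b_k(\lambda)}q^{|\lambda|}\prod_{i\geq1}w_i^{f_i(\lambda)}
=\sum_{\pi\in\mathcal{S}_k}z^{\ell(\pi)}q^{|\pi|}\prod_{i\geq1}w_i^{h_i(\pi)}.\]
\end{theorem}

This refines the identity for $\ell$ and $b_k$ stated in \cite[Section 8.2]{WZ}. It also refines the theorem of Xiong and Keith \cite{XK}, which records the number of parts in each residue class. The bijection of Fu, Tang and Yee \cite{FTY} controls the largest part in addition to the residues, for partitions whose residues are weakly decreasing. Theorem \ref{thmk} records the block index and every multiplicity, on all of $\mathcal{R}_k$.

\begin{remark}\label{remcredit}
Several ingredients are known. For $k=2$, the operation underlying $\varphi$, written in terms of levels, is that of Burge \cite{Burge}; see \cite[Section 2]{IKM}. Partitions $\pi$ with three or four parts were treated in the language of commuting matrices in \cite{IKVZ,BIK}, as explained in Section \ref{secbox}. The recurrence \eqref{eqtoda} below is the ultradiscrete Toda molecule equation when $k=2$, and is of hungry Toda type for larger $k$ (see \cite{Maeda}). For $k=2$, Nakata \cite{Nakata} gave solutions in terms of minimum weight flows. Kamioka and Takagaki \cite{KT} solved its initial value problem by non-intersecting paths and reduced the answer to a shortest path problem. Sections \ref{secpath} and \ref{secdef} follow their plan, and Theorems \ref{thmsol} (for $k=2$) and \ref{thmW} should be regarded as versions of their results; we include proofs. The new link is Theorem \ref{thmtoda}, which says that the motion of the blocks satisfies this equation.
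\end{remark}

Section \ref{secmap} constructs $\varphi_k$. Section \ref{sectime} introduces the passage times of the blocks and proves their recurrence, from which Section \ref{secsta} derives the residue and parity statistics. Section \ref{secpath} solves the recurrence and proves Theorem \ref{thmk}. Section \ref{secdef} proves Theorem \ref{thmmain}, the conjecture and Corollary \ref{corprod}. Section \ref{secdual} expresses $\pi$ in terms of $\lambda$, and Section \ref{seccr} contains final remarks.

\section{Bijection}\label{secmap}

This section defines $\varphi_k$. The existence of such an extension of $\varphi$ is indicated without proof in \cite[Section 8.2]{WZ}, so we give the details.

A level $i$ is \emph{occupied} in $\lambda\in\mathcal{R}_k$ if $f_i(\lambda)>0$. A part less than $k$ equals its level, and adding $k$ to a part raises its level by $p$. Let $c_r(\lambda)$ be the level of the largest part in the $r$-th block, with $c_r(\lambda)=0$ if there are fewer than $r$ blocks. We call the positive numbers $c_r$ the \emph{leaders} of $\lambda$, and the corresponding intervals $[c_r-p,c_r]$ its \emph{ranges}. Thus $c_1$ is the highest occupied level, and $c_{r+1}$ is the highest occupied level not exceeding $c_r-k$, if there is one. The ranges are disjoint and cover the occupied levels.

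We have $b_k(\lambda)=\sum_r\min\{c_r,k\}$, and only the last leader can be less than $k$. Therefore, for $r\geq1$ and $0\leq t\leq p$,
\begin{equation}\label{eqbc}
b_k(\lambda)\geq k(r-1)+t+1\quad\Longleftrightarrow\quad c_r(\lambda)>t.
\end{equation}

Define $\tau(\lambda)$ by moving, for each leader $c$, one part from level $c$ to level $c-p$. The part is deleted if $c\leq p$. Then $|\tau(\lambda)|=|\lambda|-b_k(\lambda)$, so $\tau^s(\lambda)$ is empty for large $s$.

\begin{lemma}\label{lemmono}
For all $r\geq1$, we have $c_r(\lambda)-p\leq c_r(\tau(\lambda))\leq c_r(\lambda)$. Moreover,
\[b_k(\lambda)-p\leq b_k(\tau(\lambda))\leq b_k(\lambda).\]
\end{lemma}

\begin{proof}
Call a set of levels separated if any two of its elements differ by at least $k$. A range contains at most one element of such a set. Hence, if the ranges of a partition $\nu$ cover a separated set of $r$ levels, then the least of these levels is at most $c_r(\nu)$.

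The ranges of $\lambda$ cover the occupied levels of $\tau(\lambda)$, and the leaders of $\tau(\lambda)$ are separated. This gives $c_r(\tau(\lambda))\leq c_r(\lambda)$. If $c_r(\lambda)>p$, the levels $c_j(\lambda)-p$ with $j\leq r$ are separated and occupied in $\tau(\lambda)$. This gives $c_r(\lambda)-p\leq c_r(\tau(\lambda))$, an inequality that is trivial when $c_r(\lambda)\leq p$.

The upper bound on $b_k(\tau(\lambda))$ follows at once. For the lower bound, we may assume $b_k(\lambda)>p$. Let $c_r$ be the last leader of $\lambda$. If $c_r\geq k$, then $b_k(\lambda)=kr$ and $c_r(\tau(\lambda))>0$. If $c_r=e\leq p$, then $b_k(\lambda)=k(r-1)+e$, so $r\geq2$ and $c_{r-1}(\tau(\lambda))\geq e+k-p>e$. In both cases \eqref{eqbc} gives the bound.
\end{proof}

\begin{lemma}\label{leminv}
Let $\mu\in\mathcal{R}_k$, and let $w$ be an integer with $b_k(\mu)\leq w\leq b_k(\mu)+p$. There is exactly one $\lambda\in\mathcal{R}_k$ with $\tau(\lambda)=\mu$ and $b_k(\lambda)=w$.
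\end{lemma}

\begin{proof}
By Lemma \ref{lemmono}, it suffices to show that for each $e\in\{0,\ldots,p\}$ there is exactly one $\lambda$ with $\tau(\lambda)=\mu$ and $b_k(\lambda)\equiv e\pmod k$.

Consider such a $\lambda$. If $e>0$, its last leader is $e$; if $e=0$, all its leaders are at least $k$. The ranges whose leaders are at least $k$ are disjoint, lie above $e$, and cover the occupied levels of $\mu$ above $e$. Each of them begins at an occupied level of $\mu$. So they are determined by $\mu$ and $e$. The lowest is $[a,a+p]$, where $a$ is the least occupied level of $\mu$ above $e$. The next begins at the least occupied level above $a+p$, and so on. We recover $\lambda$ by moving one part from the bottom to the top of each of these intervals, and adding a part $e$ if $e>0$.

Conversely, carry out this construction for any $\mu$ and $e$. The leaders of the resulting partition $\lambda$ are the tops of the intervals, together with $e$ if $e>0$. Hence $\tau(\lambda)=\mu$ and $b_k(\lambda)\equiv e\pmod k$.
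\end{proof}

Define $\pi=\varphi_k(\lambda)$ by
\[\pi'=\bigl(b_k(\lambda),\,b_k(\tau(\lambda)),\,b_k(\tau^2(\lambda)),\ldots\bigr).\]
For $k=2$, this is the definition of $\varphi$ in \cite[Section 2]{WZ}.

\begin{theorem}\label{thmbij}
The map $\varphi_k$ is a bijection from $\mathcal{R}_k$ to $\mathcal{S}_k$. It satisfies $|\pi|=|\lambda|$ and $\ell(\pi)=b_k(\lambda)$.
\end{theorem}

\begin{proof}
A partition $\pi$ lies in $\mathcal{S}_k$ if and only if $0\leq\pi'_s-\pi'_{s+1}\leq p$ for all $s$. So $\varphi_k(\lambda)\in\mathcal{S}_k$ by Lemma \ref{lemmono}. Given $\pi\in\mathcal{S}_k$, start from the empty partition and apply Lemma \ref{leminv} with the parts of $\pi'$ in increasing order. This produces the unique preimage of $\pi$. The two equalities follow from the definition.
\end{proof}

\begin{example}
For $k=3$, writing the block indices over the arrows, we have
\[(8,7,2,1)\xrightarrow{5}(7,5,1)\xrightarrow{4}(5,4)\xrightarrow{3}(4,2)\xrightarrow{3}(2,1)\xrightarrow{2}(1)\xrightarrow{1}\emptyset.\]
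Hence $\varphi_3(8,7,2,1)=(6,5,4,2,1)$.
\end{example}

\section{Passage times}\label{sectime}

From now on, $\lambda\in\mathcal{R}_k$ and $\pi=\varphi_k(\lambda)$. By Lemma \ref{lemmono}, the $r$-th leader never rises when $\tau$ is iterated. For $t\geq0$ and $r\geq1$, define its \emph{passage time}
\[T(t,r)=\#\{s\geq0: c_r(\tau^s(\lambda))>t\}.\]
Then $c_r(\tau^s(\lambda))>t$ if and only if $s<T(t,r)$. The function $T$ is weakly decreasing in both arguments and has finitely many nonzero values. Put
\[G(t,r)=\sum_{j=1}^rT(t,j)\quad(r\geq0),\qquad F_t(\lambda)=\sum_{i>t}\Bigl\lceil\frac{i-t}{p}\Bigr\rceil f_i(\lambda).\]
Since $F_t-F_{t+p}=\sum_{i>t}f_i$, we have
\begin{equation}\label{eqf}
f_{t+1}=F_t-F_{t+1}-F_{t+p}+F_{t+k}.
\end{equation}

Both $\pi$ and $\lambda$ can be read from the passage times.

\begin{lemma}\label{lembd}
We have
\begin{align}
T(t,r)&=\pi_{k(r-1)+t+1}&&(0\leq t\leq p,\ r\geq1),\label{eqTpi}\\
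F_t(\lambda)&=\sum_{r\geq1}T(t,r)=\max_{r\geq0}G(t,r)&&(t\geq0).\label{eqTF}
\end{align}
\end{lemma}

\begin{proof}
The part $\pi_i$ counts the $s\geq0$ with $b_k(\tau^s(\lambda))\geq i$, so \eqref{eqTpi} follows from \eqref{eqbc}. When $\tau$ moves or deletes a part of level $c$, the value of $F_t$ drops by one if $c>t$, and is unchanged otherwise. Summing over all leaders and all steps gives \eqref{eqTF}.
\end{proof}

The next theorem is the main step of the paper.

\begin{theorem}\label{thmtoda}
For $t\geq0$ and $r\geq1$,
\begin{equation}\label{eqtoda}
G(t,r)+G(t+k,r)=\max\bigl\{G(t+1,r)+G(t+p,r),\ G(t,r+1)+G(t+k,r-1)\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The assertion is that $\min\{E,L\}=0$, where
\begin{equation}\label{eqEL}
\begin{aligned}
E&=G(t,r)-G(t+1,r)-G(t+p,r)+G(t+k,r),\\
L&=T(t+k,r)-T(t,r+1).
\end{aligned}
\end{equation}
Whenever $c_{r+1}>t$, we have $c_r>t+k$. Hence $L\geq0$.

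Stop the process at time $s=T(t,r+1)$, and let $\mu=\tau^s(\lambda)$. The passage times of $\mu$ are $\max\{T(a,j)-s,0\}$. For $t\leq a\leq t+k$, we have
\[T(a,j)\geq T(t+k,r)\geq s\quad(j\leq r),\qquad T(a,j)\leq T(t,r+1)=s\quad(j>r).\]
Applying \eqref{eqTF} to $\mu$ therefore gives $F_a(\mu)=G(a,r)-rs$ for these $a$. By \eqref{eqf},
\[E=f_{t+1}(\mu)\geq0.\]

Suppose that $E$ and $L$ are both positive. Then level $t+1$ is occupied in $\mu$. Also $s<T(t+k,r)$, so $t+1\leq c_r(\mu)-k$. It follows that $c_{r+1}(\mu)\geq t+1$, contrary to $s=T(t,r+1)$.
\end{proof}

\begin{example}
Let $k=2$ and $\lambda=(7,1^3)$. The successive partitions are $(7,1^3)$, $(5,1^2)$, $(3,1)$, $(1^2)$ and $(1)$. On them $c_1$ takes the values $4,3,2,1,1$, and $c_2$ takes the values $1,1,0,0,0$. So $T(t,1)=5,3,2,1$ for $t=0,1,2,3$, and $T(0,2)=2$. For $t=0$ and $r=1$, we get $L=0$ and $E=5-6+2=1$, the multiplicity of $1$ in $\tau^2(\lambda)$.
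\end{example}

\section{Statistics}\label{secsta}

For $1\leq e\leq p$, the difference $F_{e-1}-F_e$ counts the parts whose level is congruent to $e$ modulo $p$. These are the parts congruent to $e$ modulo $k$. Lemma \ref{lembd} shows that their number is
\[\sum_{r\geq0}(\pi_{kr+e}-\pi_{kr+e+1}),\]
which is the statistic of Xiong and Keith \cite{XK}. Summing over $e$ gives $\ell(\lambda)=\sum_{r\geq0}(\pi_{kr+1}-\pi_{kr+k})$. For $k=2$, this reads $\ell(\lambda)=F_0-F_1=\ell_a(\pi)$.

The two parity pairs of Theorem \ref{thmWZ} follow from the recurrence.

\begin{theorem}\label{thmpar}
If $k=2$, then $o_{1,4}(\lambda)=n_{o,o}(\pi)$ and $o_{3,4}(\lambda)=n_{o,e}(\pi)$.
\end{theorem}

\begin{proof}
Let $\epsilon(a)\in\{0,1\}$ be the residue of $a$ modulo $2$, and put $O_t=\sum_{r\geq1}\epsilon(T(t,r))$. Fix $t$, and let $Y_r=G(t,r+1)-G(t+2,r)$. For $r\geq1$,
\[Y_r+T(t+2,r)=Y_{r-1}+T(t,r+1).\]
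If $L=0$ in \eqref{eqEL}, then $T(t+2,r)=T(t,r+1)$. If $E=0$, then $Y_r-T(t,r+1)=G(t,r)-G(t+2,r)$ is even. In either case, one term on the left has the parity of one term on the right. The same is then true of the other two terms, so
\[\epsilon(Y_r)+\epsilon(T(t+2,r))=\epsilon(Y_{r-1})+\epsilon(T(t,r+1)).\]
Now $Y_0=T(t,1)$, and for large $r$ we have $Y_r=F_t-F_{t+2}\equiv f_{t+1}\pmod2$. Summing over $r$ gives $O_t=O_{t+2}+\epsilon(f_{t+1})$. Hence
\[O_0=\sum_{i\ \mathrm{odd}}\epsilon(f_i)=o_{1,4}(\lambda),\qquad O_1=\sum_{i\ \mathrm{even}}\epsilon(f_i)=o_{3,4}(\lambda).\]
By \eqref{eqTpi}, we also have $O_0=n_{o,o}(\pi)$ and $O_1=n_{o,e}(\pi)$.
\end{proof}

\section{Lattice paths}\label{secpath}

We now solve \eqref{eqtoda} for arbitrary $k$. Let $\alpha$ be any integer sequence, let $m_i=\alpha_i-\alpha_{i+1}$, and let $\xi$ be an indeterminate.

Consider paths with unit east and north steps in the region $\{(x,y)\in\mathbb{Z}^2:x\geq py\}$. An east step ending at $(x,y)$ has label $i=x-py\geq1$ and weight $\xi^{-m_i}$. North steps have weight $1$, and the weight of a path is the product of the weights of its steps. Let $S_t$ be $\xi^{\alpha_1}$ times the total weight of the paths from $(0,0)$ to $(t,\lfloor t/p\rfloor)$, the top point of column $t$. Define
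\[\Delta(t,r)=\det(S_{t+a+pb})_{0\leq a,b<r},\qquad\Delta(t,0)=1.\]

\begin{lemma}\label{lemLGV}
The Laurent polynomial $\Delta(t,r)$ is nonzero and has nonnegative coefficients. Its highest exponent is $M_{t,r}(\alpha)$.
\end{lemma}

\begin{proof}
For $0\leq a,b<r$, put $A_b=(-pb,-b)$ and $B_a=(t+a,\lfloor(t+a)/p\rfloor)$. Translation by $(p,1)$ preserves the region and the labels. So the paths from $A_b$ to $B_a$ have total weight $\xi^{-\alpha_1}S_{t+a+pb}$. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}, the determinant $\xi^{-r\alpha_1}\Delta(t,r)$ is the sum of the weights of the families of $r$ vertex-disjoint paths from the $A_b$ to the $B_a$, each taken with the sign of the permutation that it induces.

Of two disjoint paths, the same one is the higher in every column that both visit. Each $A_b$ and each $B_a$ is the top point of its column. Thus the path from $A_b$ is above the path from $A_{b+1}$, and the path to $B_a$ is above the path to $B_{a+1}$. Only the identity permutation occurs.

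Let $P_b$ be a path from $A_b$ to $B_b$, and let $y_b(x)$ be its lowest ordinate in column $x$. The function $y_b$ is weakly increasing, starts at $y_b(-pb)=-b$, and determines $P_b$. The family $(P_0,\ldots,P_{r-1})$ is disjoint if and only if
\begin{equation}\label{eqdis}
y_{b+1}(x+1)<y_b(x)\qquad(0\leq b<r-1,\ -pb\leq x\leq t+b).
\end{equation}
Taking $x=b$ and using induction on $b$, we find $y_b(b)=-b$. So $y_b(x)=-b$ for all $x\leq b$, and then \eqref{eqdis} holds automatically for $x\leq b$. Put
\[d_{b+1,s}=y_b(b+s)+b\qquad(1\leq s\leq t).\]
These numbers are nonnegative and weakly increasing in $s$, and the remaining cases of \eqref{eqdis} say that $d_{b+2,s}\leq d_{b+1,s}$. The path $P_0$ stays in the region exactly when $pd_{1,s}<s$ for all $s$, and the other paths then stay in it too. Hence the disjoint families correspond bijectively to the arrays in the nonempty set $\mathcal{A}(t,r)$.

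The east steps of $P_b$ have the labels $1,\ldots,kb$, followed by $kb+s-pd_{b+1,s}$ for $1\leq s\leq t$. Since $\alpha_1-m_1-\cdots-m_{kb}=\alpha_{kb+1}$, the family contributes to $\Delta(t,r)$ the power of $\xi$ whose exponent is the sum in \eqref{eqM}.
\end{proof}

\begin{theorem}\label{thmsol}
Let $K$ be a positive integer or $\infty$, and let $\Gamma(t,r)$ be defined for $t,r\geq0$ with $t+kr\leq K$. Suppose that, on this domain,
\begin{itemize}
\item[(a)] $\Gamma(t,0)=0$;
\item[(b)] $\Gamma(t,r)-\Gamma(t,r-1)=\alpha_{k(r-1)+t+1}$ for $t\leq p$ and $r\geq1$;
\item[(c)] $\Gamma$ satisfies \eqref{eqtoda} for $r\geq1$ and $t+k(r+1)\leq K$.
\end{itemize}
Then $\Gamma(t,r)=M_{t,r}(\alpha)$.
\end{theorem}

\begin{proof}
Equation \eqref{eqtoda} expresses $\Gamma(t+k,r)$ through $\Gamma(t+k,r-1)$ and values with a smaller first argument. So the three conditions determine $\Gamma$, and it suffices to check them for $M_{t,r}(\alpha)$.

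Condition (a) is clear. For $t\leq p$, the set $\mathcal{A}(t,r)$ contains only the zero array, which gives (b). For (c), we use the Desnanot--Jacobi identity. For an $n\times n$ matrix $Z$, it states that
\[\det Z\,\det Z^{1,n}_{1,n}=\det Z^1_1\,\det Z^n_n-\det Z^n_1\,\det Z^1_n,\]
where subscripts list deleted rows and superscripts list deleted columns. For the matrix defining $\Delta(t,r+1)$, this becomes
\[\Delta(t,r)\Delta(t+k,r)=\Delta(t+1,r)\Delta(t+p,r)+\Delta(t,r+1)\Delta(t+k,r-1).\]
By Lemma \ref{lemLGV}, there is no cancellation on the right, and comparing highest exponents gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmk}]
By \eqref{eqTpi} and Theorem \ref{thmtoda}, we may apply Theorem \ref{thmsol} to $G$, with $\alpha=\pi$ and $K=\infty$. Thus
\begin{equation}\label{eqGM}
G(t,r)=M_{t,r}(\pi).
\end{equation}
Now \eqref{eqTF} gives $F_t(\lambda)=H_t^{(k)}(\pi)$, and \eqref{eqf} gives $f_i(\lambda)=h_i(\pi)$. The remaining assertions are in Theorem \ref{thmbij}.
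\end{proof}

\section{Lecture hall defects}\label{secdef}

In this section $k=2$ and $m_i=\pi_i-\pi_{i+1}$. A sequence $(i_1,\ldots,i_r)$ satisfying \eqref{eqsel} is called a \emph{$(t,r)$-selection}, and its \emph{value} is $\sum_jv_{i_j}(t+2j-2)$. The sequence $(1,3,\ldots,2r-1)$ is always a selection. Let $W(t,r)$ be the largest value of a $(t,r)$-selection, so that $H_t(\pi)=\max_rW(t,r)$. We first bound $G$ from below by $W$.

\begin{lemma}\label{lemlow}
For all $t,r\geq0$, we have $G(t,r)\geq W(t,r)$.
\end{lemma}

\begin{proof}
Given a selection, put $e_j=i_j-(2j-1)$. Then $0\leq e_1\leq\cdots\leq e_r\leq t$, so $d_{j,s}=\max\{0,s-e_j-1\}$ defines an array in $\mathcal{A}(t,r)$. The contribution of its $j$-th row to \eqref{eqM} is
\[\pi_{2j-1}-(m_{2j-1}+\cdots+m_{i_j-1})-(t-e_j)m_{i_j}=v_{i_j}(t+2j-2).\]
The lemma follows from \eqref{eqGM}.
\end{proof}

The reverse bound rests on two exchange inequalities.

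\begin{lemma}\label{lemup}
For $t\geq0$ and $r\geq1$,
\[W(t,r)+W(t+2,r)\geq\max\bigl\{2W(t+1,r),\ W(t,r+1)+W(t+2,r-1)\bigr\}.\]
\end{lemma}

\begin{proof}
Take an optimal $(t+1,r)$-selection, and replace each $i_j$ by $\min\{i_j,t+2j-1\}$. Consecutive terms still differ by at least $2$. The value is unchanged because $v_{N+1}(N)=v_N(N)$ for $N\geq1$. The new sequence is also a $(t,r)$-selection and a $(t+2,r)$-selection. Since $v_i(N)$ is an affine function of $N$, its values in these two roles add up to $2W(t+1,r)$. This proves the first inequality.

Next take an optimal $(t,r+1)$-selection $(i_1,\ldots,i_{r+1})$, and an optimal $(t+2,r-1)$-selection indexed as $(i'_2,\ldots,i'_r)$. With this indexing, $i_j$ and $i'_j$ have the same upper bound $t+2j-1$, and both are evaluated at $N=t+2j-2$. Therefore
\[\bigl(i_1,\max\{i_2,i'_2\},\ldots,\max\{i_r,i'_r\}\bigr)\quad\hbox{and}\quad\bigl(\min\{i_2,i'_2\},\ldots,\min\{i_r,i'_r\},i_{r+1}\bigr)\]
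are a $(t,r)$-selection and a $(t+2,r)$-selection with the same total value as the original pair. This proves the second inequality.
\end{proof}

\begin{theorem}\label{thmW}
For all $t,r\geq0$, we have $G(t,r)=W(t,r)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemlow}, only $G\leq W$ needs proof. This is trivial for $r=0$. For $t\in\{0,1\}$, the selection $(1,3,\ldots,2r-1)$ has value $G(t,r)$, by \eqref{eqTpi}. We continue by induction on the first argument, and then on the second. Theorem \ref{thmtoda}, the induction hypothesis and Lemma \ref{lemup} give
\begin{align*}
G(t+2,r)&=\max\bigl\{2W(t+1,r),\ W(t,r+1)+W(t+2,r-1)\bigr\}-W(t,r)\\
&\leq W(t+2,r).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Theorem \ref{thmW} and \eqref{eqTF},
\[H_t(\pi)=\max_{r\geq0}G(t,r)=F_t(\lambda)=\sum_{i>t}(i-t)f_i(\lambda).\]
Equation \eqref{eqf} gives the formula for $f_i(\lambda)$. The generating function identity then follows from Theorems \ref{thmbij} and \ref{thmpar}.
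\end{proof}

\begin{proof}[Proof of Theorem \ref{thmconj}]
Let $\lambda$ have largest part $2N-1$. The case $r=1$ of Theorem \ref{thmW} is
\[T(t,1)=\max_{1\leq i\leq t+1}v_i(t).\]
The left side is positive for $t<N$ and zero for $t\geq N$. So $\pi$ is a lecture hall partition of length $t$ exactly when $t\geq N$. In particular $\ell_h(\pi)=N$, which is the fifth pair of Theorem \ref{thmWZ}.

As long as level $N$ is occupied, each application of $\tau$ removes one part from it, and no part ever enters it. Hence
\[0<f_N(\lambda)=T(N-1,1)=\max_{1\leq i\leq N}\{\pi_i-(N-i)m_i\}.\]
We have $\ell(\pi)\leq N$, and the terms with $i>\ell(\pi)$ vanish. For $i\leq\ell(\pi)$, the inequality $v_i(N)\leq0$ says that $\pi_i/m_i\leq N-i+1$. Thus the $i$-th term is positive if and only if $\lceil\pi_i/m_i\rceil=N-i+1$. The positive terms are therefore exactly the numbers in \eqref{eqrpi}, and $r_\pi=f_N(\lambda)=H_{N-1}(\pi)$.
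\end{proof}

\begin{proof}[Proof of Corollary \ref{corprod}]
By Theorems \ref{thmmain} and \ref{thmpar}, the term indexed by $\varphi(\lambda)$ is $\prod_iy_i^{\epsilon(f_i)}X_i^{f_i}$. Summing over each $f_i\geq0$ gives the first identity. For the second, put $y_1=y_2=1$, $u_N=u$, and $u_t=1$ for $t\neq N$.
\end{proof}

\begin{example}
Take $\pi=(73,64,39,33,14,11)$, whose differences are $9,25,6,19,3,11$. We find $H_9=0$ and
\begin{align*}
H_8&=v_3(8)=3,&H_5&=v_1(5)+v_3(7)=37,\\
H_7&=v_1(7)=10,&H_4&=v_1(4)+v_3(6)+v_5(8)=54,\\
H_6&=v_1(6)+v_3(8)=22,&H_3&=v_1(3)+v_3(5)+v_5(7)=72.
\end{align*}
Likewise $H_2=90$, $H_1=108$ and $H_0=126$. The second differences give
\[\lambda=(17^3,15^4,13^5,11^3,9^2,7),\]
in agreement with the table in \cite[Section 8.3]{WZ}. Theorem \ref{thmWZ} predicts the part $17$, and Conjecture \ref{conj} predicts its exponent $3$.
\end{example}

\section{Duality}\label{secdual}

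The recurrence has a reflection symmetry, so the same expression \eqref{eqM} also computes $\pi$ from $\lambda$. Let $k$ be arbitrary, and put $D_i=F_{i-1}(\lambda)-F_{i+k-1}(\lambda)$.

\begin{theorem}\label{thmdual}
Suppose that $\lambda\in\mathcal{R}_k$ has no part of level above $N$. Then $\ell(\pi)\leq N$, and for $1\leq i\leq N$,
\[\pi_i+\pi_{i-k}+\pi_{i-2k}+\cdots=M_{N-i,\lceil i/k\rceil}(D_N,D_{N-1},\ldots,D_1,0,0,\ldots),\]
where the sum on the left runs over positive subscripts.
\end{theorem}

\begin{proof}
The weight of a block is the number of positive levels in its range, so $\ell(\pi)=b_k(\lambda)\leq N$. Put $K=N+p$ and $\Gamma(t,r)=G(K-t-kr,r)$ for $t+kr\leq K$. Then $\Gamma(t,0)=0$. Equation \eqref{eqtoda} for $\Gamma$ at $(t,r)$ is equation \eqref{eqtoda} for $G$ at $(K-t-k(r+1),r)$.

At every step of the process, $c_{r+1}\leq\max\{0,N-kr\}$. Hence $G(a,r)=F_a(\lambda)$ whenever $a+kr\geq N$. So $\Gamma(t,r)=F_{K-t-kr}(\lambda)$ for $t\leq p$. For such $t$, for $r\geq1$ and for $i=k(r-1)+t+1$, we have $K-t-kr=N-i$, and therefore
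\[\Gamma(t,r)-\Gamma(t,r-1)=F_{N-i}(\lambda)-F_{N-i+k}(\lambda)=D_{N+1-i}.\]
Theorem \ref{thmsol} thus applies with $\alpha=(D_N,\ldots,D_1,0,0,\ldots)$. With $i$, $t$ and $r$ related as above, $r=\lceil i/k\rceil$, and \eqref{eqTpi} gives
\[\pi_i+\pi_{i-k}+\cdots=G(t,r)=\Gamma(N-i,r)=M_{N-i,r}(\alpha).\qedhere\]
\end{proof}

For $k=2$ and odd $i$, a formula for the left side was already available. It follows by combining Khatami's theorem on $U$-chains \cite{Kha} with the results of \cite{IKM}.

\begin{corollary}
For every $k$, the greatest common divisor of the multiplicities of $\lambda$ equals the greatest common divisor of the parts of $\varphi_k(\lambda)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmk}, each multiplicity is an integer linear combination of the parts of $\pi$. By Theorem \ref{thmdual}, each part of $\pi$ is an integer linear combination of the multiplicities.
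\end{proof}

\section{Concluding remarks}\label{seccr}

\subsection{Ordinary partitions}\label{secbox}

Let $P$ be any partition, let $\lambda$ have the parts $2P_j-1$, and let $\pi=\varphi(\lambda)$. Theorem \ref{thmmain} says that
\begin{equation}\label{eqcol}
|P|=\pi_1+\pi_3+\pi_5+\cdots,\qquad P'_t=H_{t-1}(\pi)-H_t(\pi)\quad(t\geq1).
\end{equation}
This adds every column length of $P$ to the Schmidt-type identity of \cite[Section 8.1]{WZ}.

There is also a consequence for matrices. In the notation of Irving, Ko\v{s}ir and Mastnak \cite{IKM}, the Burge code of $P$ has the letter $\beta$ in position $s$ exactly when $b_o(\tau^{s-1}(\lambda))$ is odd, that is, when $\pi_{2j}<s\leq\pi_{2j-1}$ for some $j$. Their Theorem 1 then says that a generic nilpotent matrix commuting with a nilpotent matrix of Jordan type $P$ has type $Q=(\pi_1,\pi_3,\ldots)$. The partitions $P$ with a given $Q$ form a box, whose coordinates are the numbers $\pi_{2j-1}-\pi_{2j}$. Thus \eqref{eqcol} is an explicit formula for the partition at each position of each box. When $Q$ has two parts, these partitions were determined in \cite{IKVZ}, and a piecewise linear description of them appears in \cite{BIK}.

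\subsection{Parity statistics for other moduli}

Theorem \ref{thmk} contains no counterpart of $y_1$ and $y_2$, and the obvious candidates fail for every bijection. The only partition of $4$ in $\mathcal{R}_3$ with one part is $\lambda=(4)$. The only partition of $4$ in $\mathcal{S}_3$ with $\sum_r(\pi_{3r+1}-\pi_{3r+3})=1$ is $\pi=(2,1,1)$. The single nonzero multiplicity of $\lambda$ is $1$, whereas $\pi$ has two odd parts and three parts not divisible by $3$. So, jointly with the length statistic, the number of odd multiplicities does not match the number of odd parts. Nor does the sum of the residues of the multiplicities modulo $3$ match the number of parts not divisible by $3$. We do not know whether a less direct analogue of Theorem \ref{thmpar} holds for $k\geq3$.

\end{document}
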